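# Curvature and cutoff in separation for flat tori, spheres, and projective spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Brownian motion in non-negative Ricci curvature, the product condition is known to imply cutoff in total variation. We show that the same statement is false in separation, already for flat tori. On projective spaces, every non-increasing function is the limiting separation curve of metrics whose curvature converges uniformly to the standard one. Simply connected manifolds with sectional curvature in $[1,1+\delta_n]$ behave in the opposite way. With no symmetry assumption, they have a cutoff in separation from every starting point when $\delta_n\to0$, with a Gumbel profile when $\delta_n\ln n\to0$. No fixed pinching constant is sufficient.

**Keywords:** Brownian motion on Riemannian manifolds, separation discrepancy, cutoff profile, curvature pinching, Brownian bridge.

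## 1 Introduction

Let $M_n$ be a closed connected Riemannian manifold of dimension $n$, with uniform law $\mathcal U$. Brownian motion on $M_n$ is the diffusion generated by the Laplacian $\Delta$. Write $P_t$ for its semigroup and $p_t(x,y)$ for its density with respect to $\mathcal U$. The separation discrepancy and the total variation distance to equilibrium are
$$\mathfrak s_x(t)=1-\min_y p_t(x,y),\qquad \mathfrak s(t)=\max_x\mathfrak s_x(t),\qquad d(t)=\tfrac12\max_x\|p_t(x,\cdot)-1\|_1 .$$
All three are non-increasing in $t$.

**Definition 1.** One of these quantities has a *cutoff* at time $a_n$ if its value at $\theta a_n$ tends to $1$ for $0<\theta<1$ and to $0$ for $\theta>1$. It has *profile* $F$ in the window $b_n$ if its value at $a_n+cb_n$ tends to $F(c)$ at every continuity point $c$ of $F$.

On the round unit sphere, Arnaudon, Coulibaly-Pasquier and Miclo [1] proved cutoff in separation at time $\ln(n)/n$. Bénéfice and Coulibaly-Pasquier [4] treated the projective spaces. Coulibaly-Pasquier [7] then found a Gumbel profile for these spaces and for the standard torus. For rotationally symmetric manifolds started at a pole, it is shown in [2] that cutoff depends on the shape of the equator. These works use symmetry to reduce the problem to dimension one.

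Total variation is much better understood. After the results of Saloff-Coste [17] and Méliot [13] on symmetric spaces, Salez [16] proved cutoff for all non-negatively curved diffusions that satisfy the *product condition*: the spectral gap times the mixing time diverges. See also Chafaï and Fathi [5] and Pedrotti and Salez [14]. The two distances are related by the classical inequalities
$$d(t)\le \mathfrak s(t)\le 4d(t/2). \tag{1}$$
The two cutoffs are equivalent for birth and death chains [8, 9]. Hermon, Lacoin and Peres [11] showed that they are not equivalent for general finite chains. For finite chains, Teyssier [18] showed that every total variation profile occurs.

The aim of this paper is to decide whether curvature forces cutoff in separation, as it does in total variation. The answer depends on the topology, even when the curvature is almost constant.

For the positive result, we show that $\nabla\ln p_t(x,\cdot)$ is asymptotically described by one vector $m_x(t)\in\mathbb R^{n+1}$, and that $p_{a+a'}(x,y)\approx\exp(m_x(a)\cdot m_y(a'))$. A degree argument then provides a point $y$ whose vector is opposite to that of $x$. For the negative results in positive curvature, we modify the metric in a region of tiny volume that certain Brownian bridges must cross. The role of such atypical paths in separation was already noticed in [11].

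The paper is organized as follows. Section 2 treats flat tori. Section 3 contains the heat kernel estimates used afterwards. Section 4 treats pinched spheres, and Section 5 projective spaces. Here are the main results.

**Theorem 2.** *Let $M_n$ be simply connected, with sectional curvature in $[1,1+\delta_n]$, and let $x_n\in M_n$ be arbitrary.*

1. *If $\delta_n\to0$, then $\mathfrak s_{x_n}$ has a cutoff at time $\ln(n)/n$.*
2. *If $\delta_n\ln n\to0$, then for all $c\in\mathbb R$,*
$$\lim_{n\to\infty}\mathfrak s_{x_n}\Big(\frac{\ln n+c}{n}\Big)=1-e^{-e^{-c}}.$$
3. *For every fixed $\delta>0$ there are, for large $n$, metrics on $\mathbb S^n$ with sectional curvature in $[1,1+\delta]$ and points $x_n$ such that $\mathfrak s_{x_n}$ has no cutoff.*

The condition in part 2 is also sharp: on the round sphere of curvature $1+\delta_n$, the profile is shifted by $\delta_n\ln n$.

Let $\mathbb K=\mathbb R$, $\mathbb C$ or $\mathbb H$. Let $\mathbb P^n(\mathbb K)$ be the projective space of real dimension $n$, with the metric $g_0$ induced by the unit sphere. Put $t_n=\ln(n)/(2n)$. (The normalization of [7] multiplies times by $4$.)

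**Theorem 3.** *Let $F$ be a non-increasing function with values in $[0,1]$. Consider either of the following settings.*

1. *$F$ is defined on $(1,2)$, and $T_n(c)=c\,t_n$.*
2. *$F$ is defined on $\mathbb R$, and $T_n(c)=\theta t_n+cb_n$, where $\theta\in(1,2)$ and $1/n\ll b_n\ll t_n$.*

*There are smooth conformal metrics $g_n=(1+o(1))g_0$ on $\mathbb P^n(\mathbb K)$ with $\|\sec_{g_n}-\sec_{g_0}\|_\infty\to0$, such that $d$ has a cutoff at time $t_n$ and*
$$\lim_{n\to\infty}\mathfrak s(T_n(c))=F(c)$$
*at every continuity point of $F$. The same limit holds for $\mathfrak s_x$ with $x=[1:1:0:\dots:0]$.*

These metrics have Ricci curvature at least $(1-o(1))n$, so they satisfy the product condition. By (1), $\mathfrak s(ct_n)$ must tend to $1$ for $c<1$ and to $0$ for $c>2$. The first setting shows that monotonicity is the only other constraint.

**Theorem 4.** *Give $(\mathbb R/2\pi\mathbb Z)^n$ the flat metric whose Laplacian is*
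$$\sum_j\partial_j^2+\frac1{\ln n}\Big(\sum_j\partial_j\Big)^2 .$$
*Its spectral gap is at least $1$, and $d$ has a cutoff at time $\frac12\ln n$. For $\frac12<\theta<1$,*
$$\lim_{n\to\infty}\mathfrak s(\theta\ln n)=1-\min_{u\in\mathbb R}\mathbb E\big[e^{u\cos H}\big]\in(0,1),\qquad H\sim\mathcal N(0,2\theta).$$
*In particular there is no cutoff in separation.*

Throughout, $C$ and $c$ in estimates are positive constants that do not depend on the dimension.

## 2 Absence of cutoff in separation for flat tori

**Proof of Theorem 4.** The eigenvalues are $|k|^2+(\sum k_j)^2/\ln n$ for $k\in\mathbb Z^n$, which gives the spectral gap. Start at $0$ and let $t=\theta\ln n$. The position at time $t$ is $(B_j+H)_j$, where the $B_j\sim\mathcal N(0,2t)$ and $H\sim\mathcal N(0,2\theta)$ are independent. Hence
$$p_t(0,y)=\mathbb E\prod_j\vartheta_t(y_j-H),\qquad \vartheta_t(v)=1+2\sum_{k\ge1}e^{-k^2t}\cos kv .$$

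Adding $H$ can only decrease the total variation distance. So $4d(t)^2\le\vartheta_{2t}(0)^n-1\to0$ for $\theta>\frac12$. The statistic $|\sum_je^{iy_j}|$ is unaffected by $H$. By Chebyshev's inequality it is $n^{1-\theta}+O(\sqrt n)$ in probability at time $t$, and $O(\sqrt n)$ under $\mathcal U$. So $d(t)\to1$ for $\theta<\frac12$.

For $\theta>\frac12$, the expansion $\ln\vartheta_t(v)=2e^{-t}\cos v+O(e^{-2t})$ gives, uniformly in $y$,
$$p_t(0,y)=(1+o(1))\Lambda(\zeta),\qquad \Lambda(\zeta)=\mathbb E\,e^{\operatorname{Re}(\zeta e^{-iH})},\qquad \zeta=2e^{-t}\sum_je^{iy_j}.$$
As $y$ varies, $\zeta$ fills the disc of radius $2n^{1-\theta}$, which tends to infinity for $\theta<1$. The function $\Lambda$ is convex and invariant under conjugation, so $\Lambda(\zeta)\ge\Lambda(\operatorname{Re}\zeta)$. On the real line, $\Lambda$ is positive and tends to infinity in both directions, because $\cos H$ takes both signs. Finally $\Lambda(0)=1$ and $\Lambda'(0)=e^{-\theta}\ne0$. The minimum of $\Lambda$ is therefore attained and lies in $(0,1)$. ∎

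## 3 Heat kernel estimates in positive curvature

### 3.1 Gradient and $L^4$ bounds

Assume $\mathrm{Ric}\ge\kappa$, with $\kappa\in[\frac12,1]$. We use the following standard facts [3, Chapters 4, 5 and 9]. If $\nu$ is $\mathcal U$ or $p_s(y,\cdot)\mathcal U$, and $u$ is $1$-Lipschitz, then
$$\operatorname{Var}_\nu f\le\kappa^{-1}\nu(|\nabla f|^2),\qquad \nu(u\ge\nu(u)+r)\le e^{-\kappa r^2/2}. \tag{2}$$
If $\mu=f\,\mathcal U$ is a probability measure with Fisher information $I=\mu(|\nabla\ln f|^2)$, then
$$W_2(\mu,\mathcal U)\le\sqrt I/\kappa,\qquad \|f-1\|_1\le\sqrt{I/\kappa}. \tag{3}$$
The reverse Poincaré and reverse logarithmic Sobolev inequalities give
$$|\nabla P_tf|^2\le\frac{\kappa\,P_t(f^2)}{e^{2\kappa t}-1},\qquad |\nabla\ln P_tf|^2\le\frac{2\kappa}{e^{2\kappa t}-1}\ln\frac1{P_tf}, \tag{4}$$
the second one for $0\le f\le1$. We write $I_y(s)$ for the Fisher information of $p_s(y,\cdot)\mathcal U$.

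**Lemma 5.** *Fix $s_0>0$. For $t\ge s_0$,*
$$|\nabla\ln p_t(x,\cdot)|\le C\sqrt n\,e^{-\kappa t},\qquad |\ln p_t|+|\partial_t\ln p_t|\le Cne^{-\kappa t}.$$

**Proof.** Myers' theorem gives $\operatorname{diam}^2\le2\pi^2n$. The Li–Yau Harnack inequality [12] states that
$$p_s(x,y)\le2^{n/2}e^{\operatorname{dist}(y,z)^2/4s}\,p_{2s}(x,z).$$
Since every $p_s(x,\cdot)$ takes the value $1$, it follows that $|\ln p_{s_0/2}|\le Cn$. Applying (4) to $p_{s_0/2}(x,\cdot)$ divided by its maximum gives the gradient bound. Multiplying by the diameter bounds $|\ln p_t|$. For the time derivative, insert the gradient bound at time $t/2$ in
$$\partial_tp_t(x,y)=-\int\langle\nabla p_{t/2}(x,\cdot),\nabla p_{t/2}(y,\cdot)\rangle\,d\mathcal U .\qquad\blacksquare$$

**Lemma 6.** *If $I_y(s)\le R^2$, then $\|p_{s+401}(y,\cdot)\|_4+\|\nabla p_{s+401}(y,\cdot)\|_4\le C(R)$.*

**Proof.** Let $\mu=p_s(y,\cdot)\mathcal U$ and let $B$ be a set of positive measure. By (4), the function $u=(1-\ln P_{400}\mathbf 1_B)^{1/2}$ is $\frac1{40}$-Lipschitz. Put $\bar u=\mathcal U(u)$. By (3), $|\mu(u)-\bar u|\le R/20$. By (2),
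$$\mathcal U(B)=\mathcal U(e^{1-u^2})\ge e^{-(\bar u+1)^2}.$$
Splitting according to whether $u\ge0.95\,\bar u$ and using (2) again,
$$\mu P_{400}(B)=\mu(e^{1-u^2})\le e^{1-0.9\bar u^2}+e^{-(\bar u-R)_+^2}\le C(R)\,\mathcal U(B)^{4/5}.$$
With $B=\{p_{s+400}(y,\cdot)>\lambda\}$, this gives $\mathcal U(B)\le(C(R)/\lambda)^5$. So $p_{s+400}(y,\cdot)$ is bounded in $L^4$. Now apply $P_1$ and the first inequality of (4). ∎

### 3.2 Conformal perturbations

Let $\mathbb E^{x,y}_T$ denote expectation for the Brownian bridge $X$ from $x$ to $y$ in time $T$.

**Proposition 7.** *Fix $\eta>0$. Suppose that $(M_n,g_0)$ has $\mathrm{Ric}\ge0.9$, and that $h$ is smooth with*
$$|h|\le C,\qquad |\nabla h|+\|\nabla^2h\|_{\rm op}\le Cn^{-\eta},\qquad \mathcal U(\operatorname{supp}h)\to0 .$$
*Let $g=e^{-2h/(n-2)}g_0$. Then $\sec_g=(1+O(1/n))\sec_{g_0}+O(n^{-1-\eta})$. For all $x,y$ and $T\in[\frac12\ln n,2\ln n]$, there is $T'=T+O(n^{-3/4})$ such that*
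$$p^g_T(x,y)=(1+o(1))\,p_{T'}(x,y)\,\rho_{T'}(x,y),$$
*where*
$$\rho_T(x,y)=e^{(h(x)+h(y))/2}\,\mathbb E^{x,y}_T\exp\Big(\frac12\int_0^T\Delta h(X_s)\,ds\Big).$$
*The errors are uniform, and $p$, $\Delta$ and $X$ refer to $g_0$.*

**Proof.** For $g=e^{2u}g_0$, the curvature of the plane spanned by a $g_0$-orthonormal pair $e_1,e_2$ satisfies
$$e^{2u}\sec_g=\sec_{g_0}-|\nabla u|^2+\sum_{i=1,2}\big(du(e_i)^2-\nabla^2u(e_i,e_i)\big).$$
This proves the first claim, and shows that $\mathrm{Ric}_g\ge0.8$ for large $n$.

Let $a=e^{2h/(n-2)}=1+O(1/n)$ and $L=\Delta-\nabla h\cdot\nabla$. Then $\Delta_g=aL$, and the uniform law of $g$ is $e^{-h}a^{-1}\mathcal U/Z$ with $Z\to1$. Let $q_t$ be the kernel of $L$ with respect to $e^{-h}\mathcal U$. We have
$$e^{-h/2}Le^{h/2}=\Delta+\tfrac12\Delta h-\tfrac14|\nabla h|^2.$$
The Feynman–Kac formula therefore gives $q_t=(1+o(1))p_t\rho_t$ for $t\le3\ln n$.

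The $g$-Brownian motion is the $L$-diffusion run with a clock of rate $a$. Up to time $3\ln n$, the two clocks differ by at most $\epsilon=C\ln(n)/n$. Put $w=n^{-3/4}$. Comparing occupation measures gives
$$Z\int_{T+\epsilon}^{T+w-\epsilon}q_t(x,y)\,dt\le\int_T^{T+w}p^g_t(x,y)\,dt\le Z\int_{T-\epsilon}^{T+w+\epsilon}q_t(x,y)\,dt .$$
By Lemma 5, $|\partial_t\ln p^g_t|\le Cn^{0.6}$ on $[T,T+w]$. So the middle term is $(1+o(1))\,w\,p^g_T(x,y)$. Since $\epsilon=o(w)$, the intermediate value theorem provides $T'$. ∎

### 3.3 The kernel and the bridge of the round sphere

Let $S_N$ be the unit sphere of $\mathbb R^{N+1}$, with its metric multiplied by $N$. Its Ricci curvature is $\kappa=1-1/N$. We write its heat kernel as $k_T(x\cdot y)$. The functions $\ell_e(z)=\sqrt N\,e\cdot z$ satisfy
$$\Delta\ell_e=-\ell_e,\qquad\langle\nabla\ell_e,\nabla\ell_{e'}\rangle=e\cdot e'-\ell_e\ell_{e'}/N. \tag{5}$$

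**Lemma 8.** *Fix $\eta>0$. Let $(\frac12+\eta)\ln N\le T\le(1-\eta)\ln N$ and $A=Ne^{-T}$. Then $k_T(u/A)\to e^u$, locally uniformly in $u\in\mathbb R$. For each fixed $j$ and all large $N$,*
$$k_T(v)\ge\frac{(Av)^j}{2\,j!},\qquad 0\le v\le1 .$$

**Proof.** Let $K_m$ be the kernel of the unit sphere $\mathbb S^m$ at time $t=T/N$, so that $k_T=K_N$. Differentiating the Gegenbauer expansion gives the classical identity $K_m'=(m+1)e^{-mt}K_{m+2}$. Hence, for fixed $j$,
$$k_T^{(j)}=(1+o(1))A^jK_{N+2j}>0 .$$
By Lemma 5, $|\ln K_{N+2j}(v)-\ln K_{N+2j}(0)|\le CA|v|$ for large $N$, with $C$ independent of $j$. Under the uniform law, $v$ is sub-Gaussian at scale $N^{-1/2}$, and $A=o(\sqrt N)$. Since the kernel has mean one, $K_{N+2j}(0)\to1$.

Both claims now follow from Taylor's formula at $0$. For the first one, the remainder of order $j$ is at most $2e^{C|u|}|u|^j/j!$ for large $N$. ∎

**Remark 9.** For odd $N$, let $\partial_\phi$ generate the Hopf action on $S_N$. Then $\Delta+(\ln N)^{-1}\partial_\phi^2$ is the Laplacian of a Berger metric, which is homogeneous and has positive sectional curvature. Its kernel at time $T=\theta\ln N$ is $\mathbb E\,k_T(x\cdot e^{iH}y)$. By Lemma 8, its separation has the same limit as in Theorem 4.

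For the bridge of $S_N$ from $x$ to $y$ in time $T$, and for $|e|\le1$, Itô's formula gives
$$\ell_e(X_s)=e^{-s}\ell_e(x)+\int_0^se^{u-s}D_u\,du+G_s,\qquad D_u=2\langle\nabla\ln p_{T-u}(\cdot,y),\nabla\ell_e\rangle(X_u). \tag{6}$$
Here $G_s=\int_0^se^{u-s}dM_u$, where $M$ is a martingale with $d\langle M\rangle_u\le2\,du$. Thus
$$\mathbb P(|G_s|\ge r)\le2e^{-r^2/2},\qquad |D_u|\le C\sqrt Ne^{-\kappa(T-u)}\quad\text{for }u\le T-1. \tag{7}$$
We say that an event is *overwhelming* if its complement has probability $O(N^{-k})$ for every $k$. If $T\le2\ln N$, the exponential martingale inequality on unit intervals shows that $\{\sup_s|G_s|\le\ln N\}$ is overwhelming.

**Lemma 10.** *If $\frac12\ln N\le T\le\ln N$, $|x\cdot y|\le\frac12$ and $|e|\le1$, then with overwhelming probability*
$$\sup_{s\le T}\big|\ell_e(X_s)-e^{-s}\ell_e(x)-e^{s-T}\ell_e(y)\big|\le C\ln N .$$

**Proof.** Write $e=e_1+e_2$ with $e_1\perp y$, $e_2\perp x$ and $|e_i|\le C$. By linearity and time reversal, we may assume $e\perp y$.

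Apply (6) and (7) to $\ell_y$. With overwhelming probability, $|y\cdot X_s|\le\frac34$ for all $s\le T-C_1$, where $C_1$ is a large constant. The vector $\nabla\ln p_{T-s}(\cdot,y)$ is parallel to $\nabla\ell_y$. On this time interval, (5) and Lemma 5 therefore give
$$|D_s|\le Ce^{s-T}|\ell_e(X_s)| .$$
Since $\sqrt Ne^{-T}\le1$, the difference $w_s=\ell_e(X_s)-e^{-s}\ell_e(x)$ satisfies
$$|w_s|\le C+\ln N+C\int_0^se^{u-T}|w_u|\,du .$$
Gronwall's lemma gives the claim on $[0,T-C_1]$.

On $[T-C_1,T]$, apply (6) and (7) to the reversed bridge. Since $\ell_e(y)=0$, they give $|\ell_e(X_s)|\le C+\ln N$. Also $e^{-s}|\ell_e(x)|\le C$ there. ∎

## 4 The cutoff profile in separation for pinched spheres

### 4.1 An almost parallel frame

The next construction comes from the work of Ruh [15] and of Grove, Karcher and Ruh [10] on the differentiable sphere theorem. We include a proof to make clear that the constants do not depend on $n$. The comparison theorems it uses can be found in [6].

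On $TM\oplus\mathbb R$, consider the metric connection
$$\mathsf D_w(Z,\varphi)=\big(\nabla_wZ+\varphi w,\ d\varphi(w)-\langle Z,w\rangle\big).$$

**Lemma 11.** *Let $M$ be simply connected, of dimension $n\ge3$, with $1\le\sec\le1+\delta$, where $\delta$ is smaller than an absolute constant. There is a smooth isometric trivialization $v\in\mathbb R^{n+1}\mapsto\sigma_v=(Z_v,\varphi_v)$ of $TM\oplus\mathbb R$ such that*
$$|\mathsf D_w\sigma_v|\le C\delta|v||w|.$$
*The map $\Phi:M\to\mathbb S^n$ defined by $\Phi(z)\cdot v=\varphi_v(z)$ is a diffeomorphism.*

**Proof.** The curvature of $\mathsf D$ is
$$R^{\mathsf D}(u,w)(Z,\varphi)=\big(R(u,w)Z-\langle w,Z\rangle u+\langle u,Z\rangle w,\ 0\big).$$
By polarization, its operator norm is at most $C\delta|u||w|$.

By Klingenberg's theorem, the injectivity radius is at least $\pi/\sqrt{1+\delta}>3$. Choose $o,o'$ at distance $3$. By Toponogov's theorem, triangles have perimeter at most $2\pi$. Hence $\operatorname{dist}(o,z)\ge1$ implies $\operatorname{dist}(o',z)<2.3$.

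Radial $\mathsf D$-parallel transport defines frames $\sigma^o$ and $\sigma^{o'}$ on the balls of radius $5/2$ around $o$ and $o'$. The derivative of such a frame in a direction $w$ is the integral of $R^{\mathsf D}(\dot\gamma,J)$ along the radial geodesic $\gamma$. Here $J$ is the Jacobi field that vanishes at the centre and ends at $w$. Rauch's theorem gives $|J|\le C|w|$, so both frames satisfy the required bound.

On the annulus $1\le\operatorname{dist}(o,\cdot)\le2$, write $\sigma^o=\sigma^{o'}U$ with $U\in O(n+1)$. Then $\|dU(w)\|_{\rm op}\le C\delta|w|$. The annulus has intrinsic diameter at most $2+\pi$, because $\exp_o$ does not increase lengths there. After multiplying $\sigma^{o'}$ by a constant matrix, we have $\|U-\mathrm{Id}\|_{\rm op}\le C\delta$. So $U=e^W$, where $W$ is skew-symmetric and $W$, $dW$ are $O(\delta)$ in operator norm. Glue the two frames by $\sigma^{o'}e^{\chi W}$, where $\chi$ is a smooth function of $\operatorname{dist}(o,\cdot)$ that decreases from $1$ to $0$ inside the annulus.

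Finally, $d\Phi(w)\cdot v=\langle Z_v,w\rangle+O(\delta|v||w|)$, so $|d\Phi(w)|=(1+O(\delta))|w|$. Thus $\Phi$ is a covering of $\mathbb S^n$, hence a diffeomorphism. ∎

In Subsections 4.2 and 4.3 we assume $\delta=\delta_n\to0$, and we multiply the metric, hence the time, by $n$. Put $\varepsilon=\delta+n^{-1/2}$. Then $1-1/n\le\mathrm{Ric}\le1+\delta$. We rescale $Z_v$ so that the frame remains isometric. Lemma 11 becomes
$$\nabla Z_v=-\frac{\varphi_v}{\sqrt n}\,\mathrm{Id}+E_v,\qquad\|E_v\|_{\rm op}\le\frac{C\delta|v|}{\sqrt n},\qquad|\nabla\varphi_v|\le\frac{2|v|}{\sqrt n}, \tag{8}$$
and we have $\langle Z_v,Z_{v'}\rangle=v\cdot v'-\varphi_v\varphi_{v'}$.

For a vector field $b$, define $\hat b:M\to\mathbb R^{n+1}$ by $\hat b\cdot v=\langle b,Z_v\rangle$. Then $|\hat b|=|b|$ and $Z_{\hat b}=b$ pointwise. By (8), in Hilbert–Schmidt norm,
$$|\nabla\hat b|\le|\nabla b|+C\varepsilon|b|. \tag{9}$$

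### 4.2 Evolution of the Fisher information

For $y\in M$, set
$$\mu_s=p_s(y,\cdot)\mathcal U,\qquad b_s=\nabla\ln p_s(y,\cdot),\qquad m_y(s)=\mu_s(\hat b_s)\in\mathbb R^{n+1}.$$
Then $|m_y|^2\le I_y$, and we show that this is almost an equality. As in [16], we use the Poincaré inequality for $\mu_s$ rather than for $\mathcal U$.

**Proposition 12.** *Fix $s_0\in(0,\frac1{100}]$. For large $n$, all $y$ and all $s'\ge s\ge s_0$, we have $m_y(s)\ne0$ and*
$$|m_y(s_0)/\sqrt n-\Phi(y)|\le3\sqrt{s_0}+C\varepsilon\le\tfrac12,\qquad n/4\le I_y(s_0)\le Cn, \tag{10}$$
$$1-|m_y(s)|^2/I_y(s)\le e^{-c(s-s_0)}+C\varepsilon, \tag{11}$$
$$\big|\ln I_y(s')-\ln I_y(s)+2(s'-s)\big|\le C+C\varepsilon(s'-s), \tag{12}$$
$$|e^{s'-s}m_y(s')-m_y(s)|\le\big(e^{C\varepsilon(1+s'-s)}-1\big)|m_y(s)| . \tag{13}$$
*The constants depend only on $s_0$.*

**Proof.** We drop $y$ from the notation, write $f=p_s(y,\cdot)$, and take $|v|=1$. By (8),
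$$m\cdot v=-\mu_s(\operatorname{div}Z_v)=\sqrt n\,\big(\mu_s(\varphi_v)+O(\delta)\big).$$
Laplacian comparison gives $\mu_s(\operatorname{dist}(y,\cdot)^2)\le2ns$. With (8), this proves the first part of (10). The second part follows from $|m|^2\le I$ and Lemma 5.

Put $\theta=|m|^2/I$ and $q=(\mu_s(|\nabla b|^2)/I)^{1/2}$. Applying (2) to the coordinates of $\hat b$ and using (9), we get
$$1-\theta\le3q^2+C\varepsilon^2. \tag{14}$$
The Bakry–Émery identity $I'=-2\mu_s(|\nabla b|^2+\mathrm{Ric}(b,b))$ gives
$$(\ln I)'=-2-2q^2+O(\varepsilon). \tag{15}$$
The commutation formula $\nabla\Delta f=\Delta\nabla f-\mathrm{Ric}\,\nabla f$ gives
$$m'\cdot v=-\int\mathrm{Ric}(\nabla f,Z_v)\,d\mathcal U+\frac1{\sqrt n}\int\varphi_v\Delta f\,d\mathcal U-\int\langle\nabla^2f,E_v\rangle\,d\mathcal U .$$
The first term is $-m\cdot v+O(\varepsilon\sqrt I)$. The second is $O(\sqrt I/n)$, by integration by parts. For the third, use $\nabla^2f=f(\nabla b+b\otimes b)$ and $\|E_v\|_{\rm HS}\le C\delta$. It is at most $C\delta(q\sqrt I+I/\sqrt n)$ in absolute value. Since $I\le Cn$,
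$$|m'+m|\le C\varepsilon(1+q)\sqrt I. \tag{16}$$

By (10), $\theta(s_0)>\theta_0$ for some constant $\theta_0\in(0,\frac12)$. As long as $\theta\ge\theta_0$, (14)–(16) imply
$$(\ln\theta)'=2q^2+O(\varepsilon(1+q))\ge q^2-C\varepsilon\ge\tfrac13(1-\theta)-C'\varepsilon .$$
For large $n$, the last expression is positive at $\theta=\theta_0$. So $\theta>\theta_0$ for all $s\ge s_0$. In particular $m\neq0$, and $\theta'\ge\theta_0(1-\theta)/3-C\varepsilon$, which gives (11).

Integrating $(\ln\theta)'\ge q^2-C\varepsilon$ gives
$$\int_s^{s'}q^2\le\ln(1/\theta_0)+C\varepsilon(s'-s).$$
With (15), this proves (12). By (16), $|(e^sm)'|\le C\varepsilon(1+q^2)|e^sm|$, so Gronwall's lemma proves (13). ∎

### 4.3 The profile function

**Proposition 13.** *Fix $R>0$. Uniformly over $x,y,a,a'$ such that $I_x(a)\le R^2$ and $I_y(a')\le R^2$,*
$$p_{a+a'}(x,y)=\exp\big(m_x(a)\cdot m_y(a')\big)+o(1).$$

**Proof.** Since the Fisher information decreases in time, (10) and (12) show that $a,a'\to\infty$. For $t\geq0$ in a bounded interval, put
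$$f=p_{a+t}(x,\cdot),\qquad\tilde f=p_{a'}(y,\cdot),\qquad m=m_x(a+t),\qquad\tilde m=m_y(a').$$
By (12) and Lemma 6, $f$, $\tilde f$ and their gradients are bounded in $L^4$. With $b=\nabla\ln f$, we have $|b-Z_m|\le|\hat b-m|$. So (11) gives
$$\|\nabla f-fZ_m\|_1\le\big(I_x(a+t)-|m|^2\big)^{1/2}\to0 .$$
By interpolation, $\nabla f-fZ_m\to0$ in $L^2$. In the same way, $\nabla\tilde f-\tilde fZ_{\tilde m}\to0$ in $L^2$.

We also have $\|\varphi_m\|_2\to0$. Indeed, its variance is $O(1/n)$ by (2) and (8), and its mean is $O(\delta)$ because $\operatorname{div}Z_m$ has mean zero.

Let $Q(t)=p_{a+a'+t}(x,y)=\int f\tilde f\,d\mathcal U$ and $\beta=m_x(a)\cdot m_y(a')$. Using (13) in the last step,
$$Q'(t)=-\int\langle\nabla f,\nabla\tilde f\rangle\,d\mathcal U=-\int f\tilde f\,(m\cdot\tilde m-\varphi_m\varphi_{\tilde m})\,d\mathcal U+o(1)=-\beta e^{-t}Q(t)+o(1).$$
Hence $Q(0)e^{-\beta}=Q(t)\exp(-\beta e^{-t})+o(1)$ for each fixed $t$. The spectral gap and the $L^2$ bounds give $|Q(t)-1|\le C(R)e^{-t/2}$ for all $t\geq 0$. Let $n\to\infty$, and then $t\to\infty$. ∎

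**Proof of Theorem 2, parts 1 and 2.** Fix $\eta\in(0,1)$. Lemma 5 with $\kappa=1-1/n$ gives $\mathfrak s((1+\eta)\ln n)\to0$.

Fix $R>0$. By (10) and (15), for large $n$ there is a unique time $a(y)>s_0$ with $I_y(a(y))=R^2$, and it depends continuously on $y$. By (10)–(12), uniformly in $y$,
$$a(y)=(\tfrac12+o(1))\ln n,\qquad|m_y(a(y))|\to R.$$
Consider the map
$$M\to\mathbb S^n,\qquad y\mapsto m_y(a(y))/|m_y(a(y))|.$$
Since $m_y(s)$ never vanishes, this map is homotopic to $y\mapsto m_y(s_0)/|m_y(s_0)|$, and by (10) to $\Phi$. It has degree $\pm1$, so it is onto.

Given $x$, we can therefore choose $y$ such that $m_y(a(y))$ points in the direction opposite to $m_x(a(x))$. Proposition 13 gives $p_{a(x)+a(y)}(x,y)\to e^{-R^2}$. By monotonicity,
$$\liminf_{n\to\infty}\mathfrak s_x((1-\eta)\ln n)\ge1-e^{-R^2}.$$
Letting $R\to\infty$ proves part 1.

For part 2, take $a=(\ln n+c)/2$. By Lemma 5, $I_y(a)$ is bounded uniformly in $y$. We now have $\varepsilon\ln n\to0$. So (10) and (13), with $s_0$ arbitrarily small, give $m_y(a)=e^{-c/2}\Phi(y)+o(1)$. By Proposition 13, uniformly in $x$ and $y$,
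$$p_{\ln n+c}(x,y)=\exp\big(e^{-c}\,\Phi(x)\cdot\Phi(y)\big)+o(1).$$
Since $\Phi$ is onto, the minimum over $y$ tends to $\exp(-e^{-c})$. ∎

### 4.4 Absence of cutoff for a fixed pinching constant

**Proof of Theorem 2, part 3.** Fix $\beta\in(0,\frac1{20}]$ such that $\lambda=1-\beta$ satisfies $\lambda^{-2}<1+\delta$. The ellipsoid $\{|w|^2+\lambda z^2=1\}\subset\mathbb R^n\times\mathbb R$ has sectional curvature in $[\lambda,1/\lambda]$. Put $N=n-1$ and multiply its metric by $N$. We obtain
$$g_0=d\xi^2+f(\xi/\sqrt N)^2g_{S_N},\qquad\mathrm{Ric}\ge\lambda.$$
Here $f$ is even and independent of $n$, with $f\le f(0)=1$ and $f''(0)=-\lambda$.

Brownian motion is the skew product $(\xi_s,W_{\tau_s})$. The process $W$ is a Brownian motion on $S_N$ independent of $\xi$, and $\tau_s=\int_0^sf(\xi_u/\sqrt N)^{-2}du\ge s$. The drift of $\xi$ is $-\lambda\xi+O(|\xi|^3/N)$ for $|\xi|\le\sqrt N$. Fix $x=(0,w)$, and put
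$$T_1=(1+\tfrac\beta8)\ln N,\qquad T_2=(1+\tfrac\beta4)\ln N,\qquad r=N^{\beta/16}.$$
In what follows, $T=T_i+o(1)$ with $i=1$ or $2$.

*The unperturbed bridge.* Let $K_t$ be the kernel of $\xi$ with respect to its invariant law $\nu$. This law is centred, and sub-Gaussian by (2). For $t\ge0.55\ln N$, Lemma 5 shows that $\ln K_t(\xi,\cdot)$ is $O(N^{-c})$-Lipschitz. Hence
$$K_t(\xi,\xi')=1+o(1)\quad\text{uniformly in }\xi,\ \ |\xi'|\le\ln N,\ \ t\ge0.55\ln N. \tag{17}$$
Also by Lemma 5, the kernel of $S_N$ is uniformly $1+o(1)$ at all times $\tau\ge T$.

So $p_T(x,y)=1+o(1)$, uniformly in $y=(Y,w')$ other than the two poles. Moreover, the bridge from $x$ to $y$ has density uniformly $1+o(1)$ with respect to the following law, which we use from now on. The process $\xi$ is a bridge from $0$ to $Y$. Given $\xi$, the process $W$ is a spherical bridge from $w$ to $w'$ of length $\tau_T$.

Write $\ell=\ell_w$. Since $\tau_T\ge\ln N$, (6) and (7) give, conditionally on $\xi$,
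$$\ell(W_u)=O(1)+G_u+\begin{cases}e^{-u}\sqrt N,&u\le\tau_T/2,\\ e^{u-\tau_T}\ell(w'),&u>\tau_T/2,\end{cases} \tag{18}$$
where $G_u$ satisfies the tail bound in (7).

*The perturbation.* Let $H(u,v)=(\lambda\ln u+\ln v)\chi(u,v)$, where $\chi\ge0$ is smooth, supported in $(\frac12,2)^2$, and positive at $(1,1)$. Put $V=\frac12(u\partial_uH+\lambda v\partial_vH)$. On the curve $(e^{-s},e^{\lambda s})$ we have $V=\lambda\chi$. We normalize $\chi$ so that
$$\int_{\mathbb R}V(e^{-s},e^{\lambda s})\,ds=1 .$$
The function $h=H(\ell/r,\xi/r)$ satisfies the assumptions of Proposition 7, and
$$\tfrac12\Delta h=-V(\ell/r,\xi/r)+O(N^{-c}).$$
For large $n$, a constant multiple of the resulting metric $g$ has curvature in $[1,1+\delta]$.

*A lower bound at time $T_1$.* Let $\Theta$ be the time spent by the bridge in $\operatorname{supp}h$. Condition on $\xi$. Since $\tau'\ge1$, the last term of (18), taken at $u=\tau_s$, lies in $[r/4,4r]$ for a set of times $s$ of measure at most $2\ln16$. At any other time, the bridge is in $\operatorname{supp}h$ with probability at most $2e^{-cr^2}$. Jensen's inequality in the time variable gives, for every fixed $a>0$,
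$$\mathbb E\,e^{a\Theta}\le16^{2a}\big(1+2e^{aT-cr^2}\big)\le C(a). \tag{19}$$
Hence $\rho_T(x,y)\ge c$. By Proposition 7 and continuity in $y$, the metric $g$ satisfies $\mathfrak s_x(T_1)\le1-c$.

*An upper bound at time $T_2$.* Let $s_*=\ln(\sqrt N/r)$, and take $y=(Y,w')$ with
$$Y=re^{\lambda(T_2-s_*)}\le N^{1/2-\beta/8}.$$
Put $u=0.4\ln N$. On $[0,u]$, the bridge $\xi$ has density $K_{T-u}(\xi_u,Y)/K_T(0,Y)$ with respect to the free process started at $0$. By (17) and symmetry of $K$, this density tends to $1$ in probability.

On $[u,T]$, read backwards, the bridge has density $K_u(0,\xi_u)/K_T(0,Y)$ with respect to the free process started at $Y$. This also tends to $1$ in probability. Indeed, by (17), the law of $\xi_u$ under that free process is within $o(1)$ of $\nu$ in total variation. Moreover $K_u(0,\cdot)\to1$ in $L^1(\nu)$, because (4) gives
$$|P_u\phi(0)-\nu(\phi)|\le Ce^{-\lambda u}\,\nu(|\xi|)\,\|\phi\|_\infty$$
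for bounded functions $\phi$ of $\xi$.

By Scheffé's lemma, each of these two pieces is within $o(1)$ of the corresponding free process in total variation. Since $Y^2/N\le N^{-\beta/4}$, Gronwall's lemma for the free processes shows that, with probability tending to one,
$$|\xi_s|\le\ln N\ \text{ on }[0,u],\qquad\xi_s=(1+o(1))\,re^{\lambda(s-s_*)}+O(\ln N)\ \text{ on }[u,T].$$
On this event $\tau_s=s+o(1)$, and the bridge meets $\operatorname{supp}h$ only when $|s-s_*|\le1$. By (18), the value of $(\ell/r,\xi/r)$ at time $s_*+s$ converges in probability to $(e^{-s},e^{\lambda s})$. Thus $\frac12\int_0^T\Delta h(X_s)\,ds\to-1$ in probability.

We have $h(x)=h(y)=0$, and (19) gives uniform integrability. Hence $p^g_{T_2}(x,y)\to e^{-1}$.

For the metric $g$ we have shown that $\mathfrak s_x(T_1)\le1-c$ and $\liminf\mathfrak s_x(T_2)\ge1-e^{-1}$. Since $T_2/T_1$ is a constant larger than $1$, there is no cutoff. ∎

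## 5 The profile functions for projective spaces

Let $N=n+\dim_{\mathbb R}\mathbb K-1$, and multiply $g_0$ by $N$. Then $\mathrm{Ric}=1+O(1/n)$ and $\mathbb P^n(\mathbb K)=S_N/\mathbb G$, where $\mathbb G$ is the group of unit scalars, acting on the right. Let $d\alpha$ be its Haar probability measure. With $\langle x,y\rangle=\sum\bar x_iy_i$, we have $x\cdot y\alpha=\operatorname{Re}(\langle x,y\rangle\alpha)$.

Brownian motion on $S_N$ projects to Brownian motion on the quotient. For a $\mathbb G$-invariant function $h$, Proposition 7 therefore reads
$$p_T^g([x],[y])=(1+o(1))\int_{\mathbb G}k_{T'}(x\cdot y\alpha)\,\rho_{T'}(x,y\alpha)\,d\alpha, \tag{20}$$
where $\rho$ is computed with the bridges of $S_N$.

### 5.1 The effect of one perturbation

Fix $\chi\in C_c^\infty((1,2))$ with $\int\chi'(v)v^{-1}dv=0$ and $\int\chi'(v)v^{-2}dv=1$. Put $\psi(v)=v\chi'(v)$. For $a,b\ge0$ and $|u|\le1$, define
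$$J(b,u)=\int_{\mathbb R}\psi\big(2b(\cosh2s+u)\big)\,ds,$$
$$\Psi(a)=\inf_{b\ge0,\ \zeta\in\mathbb K}\ \int_{\mathbb G}\exp\big(\operatorname{Re}(\zeta\alpha)-aJ(b,\operatorname{Re}\alpha)\big)\,d\alpha .$$

**Lemma 14.** *The function $J$ is bounded and continuous. It tends to $0$ as $b\to0$ and as $b\to\infty$, uniformly in $u$. The function $\Psi$ takes every value in $(0,1]$.*

**Proof.** Continuity for $b>0$ is clear. The integrand vanishes unless $\cosh2s\le1+1/b$, so $J=O(b^{-1/2})$ as $b\to\infty$. For small $b$, a change of variable and the choice of $\chi$ give
$$J(b,u)=\int_1^2\frac{v\chi'(v)\,dv}{\sqrt{(v-2bu)^2-4b^2}}=(2+4u^2)b^2+O(b^3).$$
This proves the claims on $J$. It also shows that $\min_uJ(b,u)>0$ for some $b$, so $\Psi(a)\to0$ as $a\to\infty$. Jensen's inequality gives $\Psi(0)=1$. Finally, $\ln\Psi$ is Lipschitz because $J$ is bounded. ∎

### 5.2 Step profiles

Fix $k\ge1$, $\eta>0$ and levels $1>\sigma_1\ge\dots\ge\sigma_k\ge0$. Let $\tau_1<\dots<\tau_k$ be times, depending on $n$, in
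$$\mathcal I=[(\tfrac12+\eta)\ln N,\ (1-\eta)\ln N],$$
with $\tau_{i+1}-\tau_i\to\infty$. Put $\tau_0=-\infty$. Choose $a_i$ with $\Psi(a_i)=1-\sigma_i$. For $z\in S_N$, let $\xi(z)=\sqrt Nz_0\in\mathbb K$, where $z_0$ is the first coordinate. Define
$$h=\sum_{i=1}^ka_i\,\chi(|\xi|^2/r_i^2),\qquad r_i^2=Ne^{-\tau_i}\ge N^\eta .$$
This function is $\mathbb G$-invariant and satisfies the assumptions of Proposition 7. Let $g$ be the associated metric.

**Proposition 15.** *For the metric $g$, the distance $d$ has a cutoff at time $\frac12\ln N$. Let $1\le j\le k$, and let $T\in\mathcal I$ satisfy $T-\tau_{j-1}\to\infty$ and $\tau_j-T\to\infty$. Then $\mathfrak s(T)\to\sigma_j$, and $\mathfrak s_x(T)\to\sigma_j$ for $x=[1:1:0:\dots:0]$.*

**Proof.** *Total variation.* Fix $\epsilon\in(0,\frac12)$. Since $\mathrm{Ric}_g\ge1-o(1)$, Lemma 5 and (3) give $d((\frac12+\epsilon)\ln N)\to0$.

For the lower bound, start the $g_0$-Brownian motion at a point $z$ with $\xi(z)=0$. Formula (6) holds for it with $D=0$. With probability tending to one, it avoids $\operatorname{supp}h$ up to time $\ln N$, and so coincides with the $g$-Brownian motion. At time $(\frac12-\epsilon)\ln N$, the statistic $\sqrt N|\langle z,\cdot\rangle|$ is at least $N^\epsilon/2$ with probability tending to one. Under the uniform law of $g$ it is bounded in probability. This proves the cutoff.

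*The Feynman–Kac weight.* The time $T'$ in (20) satisfies the same assumptions as $T$, with $\eta$ halved. We write $T$ for it, and put $A=Ne^{-T}$. By (5),
$$\tfrac12\Delta h=-\sum_ia_i\psi(|\xi|^2/r_i^2)+O(N^{-\eta}).$$
In particular $\rho_T\ge N^{-C}$ everywhere.

Let $x,y\in S_N$ with $|x\cdot y|\le\frac12$, and put $\gamma_s=e^{-s}\xi(x)+e^{s-T}\xi(y)$ for $s\in\mathbb R$. The map $\xi\mapsto\psi(|\xi|^2/r_i^2)$ is $C/r_i$-Lipschitz. The exponential in $\rho_T$ is at most $N^C$, so the exceptional event of Lemma 10 contributes $o(1)$. That lemma gives
$$\ln\rho_T(x,y)=\frac{h(x)+h(y)}2-\sum_ia_i\int_0^T\psi(|\gamma_s|^2/r_i^2)\,ds+o(1).$$
Since $e^{-T}|\xi(y)|\le1$,
$$\int_{-\infty}^0\psi\Big(\frac{|\gamma_s|^2}{r_i^2}\Big)ds=\int_{-\infty}^0\psi\Big(\frac{e^{-2s}|\xi(x)|^2}{r_i^2}\Big)ds+o(1)=-\frac12\chi\Big(\frac{|\xi(x)|^2}{r_i^2}\Big)+o(1).$$
The same identity holds on $[T,\infty)$, with $y$ in place of $x$. So the boundary terms complete the integrals to the whole line.

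Let $B=e^{-T}|\xi(x)||\xi(y)|\le A$. If $B>0$, let $u$ be the cosine of the angle between $\xi(x)$ and $\xi(y)$. Then $|\gamma_s|^2=2B(\cosh2(s-s_1)+u)$ for some $s_1$. Hence, uniformly,
$$\ln\rho_T(x,y)=-\sum_ia_iJ(B/r_i^2,u)+o(1). \tag{21}$$
This also holds if $B=0$, since the integrals over the whole line then vanish.

*Lower bound on the kernel.* Take any sequence of pairs $[x],[y]$. Choose representatives such that $\xi(x)$ and $\xi(y)$ are real and non-negative. For the pair $(x,y\alpha)$ we then have $u=\operatorname{Re}\alpha$. Put $\zeta=A\langle x,y\rangle$. After passing to a subsequence, either $|\zeta|\to\infty$ or $\zeta$ converges.

Suppose that $|\zeta|\to\infty$. The set of $\alpha$ with $\operatorname{Re}(\zeta\alpha)\ge|\zeta|/2$ has a fixed positive measure. There are two cases.

- If $|\langle x,y\rangle|\le\frac12$, then on this set $\rho_T\ge c$ by (21), and $k_T(x\cdot y\alpha)\ge|\zeta|/4$ by Lemma 8.
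- If $|\langle x,y\rangle|>\frac12$, then on this set $\rho_T\ge N^{-C}$, and $k_T(x\cdot y\alpha)$ exceeds every fixed power of $N$ by Lemma 8.

In both cases (20) tends to infinity.

Suppose now that $\zeta$ converges. Then $\langle x,y\rangle\to0$. By Lemma 8 and (21), the right-hand side of (20) equals
$$\int_{\mathbb G}\exp\Big(\operatorname{Re}(\zeta\alpha)-\sum_ia_iJ(B/r_i^2,\operatorname{Re}\alpha)\Big)d\alpha+o(1). \tag{22}$$
Along a further subsequence, every ratio $B/r_i^2$ converges in $[0,\infty]$. At most one of the limits lies in $(0,\infty)$, because $\tau_{i+1}-\tau_i\to\infty$. For $i<j$ the limit is $0$, because $B/r_i^2\le e^{\tau_i-T}$. By Lemma 14, the limit of (22) is at least
$$\min_{i\ge j}\Psi(a_i)=1-\sigma_j.$$
This proves $\limsup\mathfrak s(T)\le\sigma_j$.

*Upper bound on the kernel.* Let $x=(1,1,0,\dots,0)/\sqrt2$, and fix $b\ge0$ and $\zeta\in\mathbb K$. Take $y=(y_0,y_1,y_2,0,\dots,0)$ with
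$$y_0=\sqrt2\,b\,r_j^2/A,\qquad y_1=\sqrt2\,\zeta/A-y_0 .$$
Both numbers tend to $0$, so $y_2\ge0$ can be chosen such that $|y|=1$. The shift from $T$ to $T'$ changes $A$ by a factor $1+o(1)$. Thus $A\langle x,y\rangle\to\zeta$ and $B/r_j^2\to b$, and (22) converges to
$$\int_{\mathbb G}\exp\big(\operatorname{Re}(\zeta\alpha)-a_jJ(b,\operatorname{Re}\alpha)\big)\,d\alpha.$$
Taking the infimum over $b$ and $\zeta$ gives $\liminf\mathfrak s_x(T)\ge\sigma_j$. Since $\mathfrak s_x\le\mathfrak s$, both converge to $\sigma_j$. ∎

### 5.3 Arbitrary profiles

**Proof of Theorem 3.** Choose a dense sequence of continuity points of $F$. Let $c_1<\dots<c_k$ be its first $k$ terms, in increasing order. Choose points $c_j'$ in the domain of $F$ with
$$c_1<c_1'<c_2<\dots<c_k<c_k'.$$
Apply Proposition 15 with
$$\tau_j=N\,T_n(c_j'),\qquad\sigma_j=\min\big(F(c_j),\,1-1/k\big).$$
Its assumptions hold in both settings of the theorem, for some $\eta>0$ depending on $k$.

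Return to the original scale. For each $k$ we have a sequence of conformal metrics on $\mathbb P^n(\mathbb K)$. There is $n_k$ such that, for $n\ge n_k$, each of the following quantities is at most $2/k$:

- $\|g/g_0-1\|_\infty$ and $\|\sec_g-\sec_{g_0}\|_\infty$;
- $1-d((1-\frac1k)t_n)$ and $d((1+\frac1k)t_n)$;
- $|\mathfrak s(T_n(c_j))-F(c_j)|$ and $|\mathfrak s_x(T_n(c_j))-F(c_j)|$, for $j\le k$.

We may take $n_k$ strictly increasing. Let $g_n$ be the metric of the $k$-th sequence when $n_k\le n<n_{k+1}$. The curvature estimate and the total variation cutoff follow. The separation converges to $F$ on a dense set, and by monotonicity in time it converges at every continuity point of $F$. ∎

## References

[1] M. Arnaudon, K. Coulibaly-Pasquier and L. Miclo. On the separation cut-off phenomenon for Brownian motions on high dimensional spheres. arXiv:2207.06052.

[2] M. Arnaudon, K. Coulibaly-Pasquier and L. Miclo. On the separation cut-off phenomenon for Brownian motions on high dimensional rotationally symmetric compact manifolds. arXiv:2409.19997.

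[3] D. Bakry, I. Gentil and M. Ledoux. *Analysis and Geometry of Markov Diffusion Operators*. Springer, 2014.

[4] M. Bénéfice and K. Coulibaly-Pasquier. Cutoff in separation for compact harmonic manifold. arXiv:2601.14312.

[5] D. Chafaï and M. Fathi. On cutoff via rigidity for high dimensional curved diffusions. *C. R. Math.* 363 (2025), 1103–1121.

[6] J. Cheeger and D. Ebin. *Comparison Theorems in Riemannian Geometry*. North-Holland, 1975.

[7] K. Coulibaly-Pasquier. Cutoff in separation profile for the flat torus, sphere, and projective spaces. arXiv:2603.22997.

[8] P. Diaconis and L. Saloff-Coste. Separation cut-offs for birth and death chains. *Ann. Appl. Probab.* 16 (2006), 2098–2122.

[9] J. Ding, E. Lubetzky and Y. Peres. Total variation cutoff in birth-and-death chains. *Probab. Theory Related Fields* 146 (2010), 61–85.

[10] K. Grove, H. Karcher and E. Ruh. Group actions and curvature. *Invent. Math.* 23 (1974), 31–48.

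[11] J. Hermon, H. Lacoin and Y. Peres. Total variation and separation cutoffs are not equivalent and neither one implies the other. *Electron. J. Probab.* 21 (2016).

[12] P. Li and S.-T. Yau. On the parabolic kernel of the Schrödinger operator. *Acta Math.* 156 (1986), 153–201.

[13] P.-L. Méliot. The cut-off phenomenon for Brownian motions on compact symmetric spaces. *Potential Anal.* 40 (2014), 427–509.

[14] F. Pedrotti and J. Salez. The local product condition implies cutoff. arXiv:2607.05345.

[15] E. Ruh. Curvature and differentiable structure on spheres. *Comment. Math. Helv.* 46 (1971), 127–136.

[16] J. Salez. Cutoff for non-negatively curved diffusions. arXiv:2501.01304.

[17] L. Saloff-Coste. Precise estimates on the rate at which certain diffusions tend to equilibrium. *Math. Z.* 217 (1994), 641–677.

[18] L. Teyssier. Every cutoff profile is possible. arXiv:2509.23069.
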